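# Screening, critical fluctuations and the behaviour of the work function of metals at a second order phase transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** The chemical potential of the electrons in a metal has a kink at a second order phase transition, and Coulomb forces are usually taken to pass this kink on to the work function. We show that for a wide class of surfaces they do not. For three-dimensional Ising and XY models, with critical fluctuations included exactly, we prove that the work needed to remove any finite surface charge is differentiable at the critical point when the in-plane strain is fixed. The proof treats surfaces whose couplings do not exceed those of the bulk. In the XY case it assumes that the bond energies are continuous. At fixed pressure a kink reappears, equal to the strain derivative of the work function times the jump in thermal expansion. A Landau theory with self-consistent screening gives the remaining anomaly in closed form and contains the earlier formula as a borderline case.

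## I. Introduction

At a second order transition the chemical potential $\mu^e$ of the electrons obeys [1]

$$
\Delta\!\left(\frac{d\mu^e}{dT}\right)=\frac{\Delta C}{T_c}\,\frac{\partial T_c}{\partial n}. \tag{1}
$$

Here $n$ is the electron density, $C$ is the specific heat per unit volume, and $\Delta$ denotes the value below $T_c$ minus the value above. Van der Marel, Khomskii and Eliashberg [2] showed that this relation survives at fixed pressure. By adding a charging energy to the free energy of a uniform sample, they also concluded that the work function $W$ follows $-\mu^e$. Measurements on a cuprate [3] and a manganite [4] have been interpreted in this way.

The last step raises a difficulty. Equation (1) reflects the shift of $T_c$ caused by an added electron. But Coulomb forces drive that electron to the surface, where it should be unable to shift the $T_c$ of a macroscopic sample. On the other hand, the correlation length diverges at $T_c$, so that a change at the surface is felt at arbitrarily large depth.

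Two lines of earlier work bear on this question. Lipavský and co-workers [5] applied the Budd–Vannimenus theorem [6] to superconductors and found that a surface dipole removes $\partial T_c/\partial n$ from the surface potential. Their identity is restricted to jellium. It fixes the potential at the edge of the positive background, but not the further drop outside that edge. They also showed that surface charge modifies the Ginzburg–Landau boundary condition [7].

In the theory of boundary critical phenomena, scaling and renormalization arguments give the surface energy density at the ordinary transition the singularity of the bulk free energy [8]. Rigorous results exist for the surface free energy and phase diagram of the semi-infinite Ising model [9]. We know of no proof that differences of surface free energies are differentiable in temperature at the three-dimensional critical point, which is the property needed here.

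We prove this property below, without a mean-field approximation or scaling hypothesis. It implies that for the surfaces considered the work function obeys

$$
\Delta\!\left(\frac{dW}{dT}\right)=\varsigma\cdot\Delta\alpha , \tag{2}
$$

where $\alpha$ is the in-plane thermal expansion tensor and $\varsigma$ is the derivative of $W$ with respect to in-plane strain. The kink vanishes in a clamped crystal, although Eq. (1) continues to hold in its interior.

## II. Single surface

Let the metal fill $z>0$ and carry $\sigma$ excess electrons per unit area. Let $G$ be the surface free energy per unit area. We exclude the field energy in the vacuum, which is the charging term of Ref. [2] and depends only on charge and geometry. Then $W=-\partial G/\partial\sigma$ [10].

Write $\nu(z)$ for the excess electron density and $Q(z)=\int_z^\infty\nu\,dz'$, so that $Q(0)=\sigma$. Let $P(z)$ be the quantity to which the density couples; in Landau theory $P=|\psi|^2$. In the Thomas–Fermi description the charges contribute

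$$
F_\nu=\int_0^\infty\Big[\frac{\nu^2}{2\chi}+g\nu P+2\pi e^2Q^2\Big]dz . \tag{3}
$$

The local chemical potential is $\mu=\nu/\chi+gP$. Variation of $Q$ gives $\mu'=-4\pi e^2Q$ and $\partial F_\nu/\partial\sigma=\mu(0)$. With $\lambda^{-2}=4\pi e^2\chi$ we obtain $\lambda^2\mu''=\mu-gP$. The bounded solution corresponds to

$$
\nu=\sigma\rho+g\chi\,(YP-P),\qquad \rho(z)=\lambda^{-1}e^{-z/\lambda}, \tag{4}
$$

where

$$
(YP)(z)=\frac1{2\lambda}\int_0^\infty\big(e^{-|z-z'|/\lambda}+e^{-(z+z')/\lambda}\big)P(z')\,dz' .
$$

The kernel of $Y$ is positive and has unit integral. Denoting smooth background terms by $W_0$, we find

$$
W=W_0-4\pi e^2\lambda\sigma-g\int_0^\infty\rho P\,dz,\qquad \delta\mu^e=gP(\infty). \tag{5}
$$

These relations are linear in $P$, so they also hold for thermal averages. The weighting by the screening charge is familiar from the work of Lang and Kohn [10].

Thus $W$ probes the surface and $\mu^e$ probes the bulk. At $\sigma=0$ they are separated by the dipole term $\mu(0)-\mu(\infty)=4\pi e^2\int z\nu\,dz$, which a uniform treatment omits.

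The Maxwell relation $\partial W/\partial T=\partial S/\partial\sigma$, with $S$ the surface entropy, shows what a kink at fixed strain would require: a charge-dependent jump of $S$. Thermodynamics alone does not exclude such a jump, since $S$ collects contributions down to the diverging correlation length. In the planar Ising model the boundary entropy even diverges [11]. We therefore need control of the deep layers.

## III. Fixed strain

Consider spins $s_i$ on a simple cubic lattice. They are either $\pm1$ (Ising) or planar unit vectors (XY, the symmetry of a superconductor). The weight is $\exp\sum K_{ij}\,s_i\cdot s_j$, with nearest-neighbour couplings $K_{ij}\ge0$ and normalized single-spin measure.

Layers are numbered by their depth $k$. The coupling $K_{k\gamma}$ belongs to the bonds that start in layer $k$ in direction $\gamma=1,2,3$, where direction 3 points inward. Couplings vanish outside the sample. They depend on $\sigma$, now counted per surface cell, and on parameters $x$ that include $T$ and the in-plane strain $u$.

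We regard the screening electrons and the normal displacements as eliminated at ambient pressure. Taking the result to be of nearest-neighbour form is our model assumption. It retains the first term of Eq. (4), with an arbitrary nonlinear dependence on $\sigma$. It omits non-local interactions due to shear and to the second term of Eq. (4). We return to that term at the end of this section and keep it in full in Sec. V.

The work per electron needed to lower the charge from $\sigma_2$ to $\sigma_1$ is

$$
\overline W=\frac1{\sigma_2-\sigma_1}\int_{\sigma_1}^{\sigma_2}W\,d\sigma
=\overline W_0+\frac{T\,\Phi}{\sigma_2-\sigma_1}. \tag{6}
$$

Here $\Phi$ is the thermodynamic limit of $\ln(Z^{(2)}/Z^{(1)})$ per surface cell, and the superscripts label the two charges. The interval may be arbitrarily short.

Let $\varepsilon_{k\gamma}$ be the bond energy $\langle s_i\cdot s_j\rangle$ in the infinite-volume limit with free boundaries, and let $\varepsilon^\infty_\gamma$ be its bulk value. The Griffiths–Ginibre inequalities [12] state that bond energies are non-negative and do not decrease when a coupling is raised or the system is enlarged.

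Let $x$ range over a convex neighbourhood $U$ of a critical point $x_c$. We impose three conditions.

**(a)** The couplings $K^{(1)},K^{(2)}$ are continuously differentiable in $x$, their gradients are bounded by a constant $\Lambda$, and

$$
\sum_{k,\gamma}\sup_U\Big(|K^{(2)}_{k\gamma}-K^{(1)}_{k\gamma}|+|\nabla K^{(2)}_{k\gamma}-\nabla K^{(1)}_{k\gamma}|\Big)<\infty .
$$

**(b)** There is a reference profile $K^{(0)}_{k\gamma}(x)$, continuous in $x$, which vanishes for $k\le0$ and is non-decreasing in $k$. Its limit is the continuous bulk coupling $K^\infty_\gamma(x)>0$. For some integer $D$,

$$
K^{(0)}_{k-D,\gamma}\le K^{(1,2)}_{k\gamma}\le K^{(0)}_{k+D,\gamma}.
$$

**(c)** The energies $\varepsilon^\infty_\gamma$ and $\varepsilon^{(1,2)}_{k\gamma}$ are continuous at $x_c$. In other words, there is no latent heat in the bulk or in any layer.

Condition (b) allows arbitrary couplings between zero and the bulk value in the first $D$ layers; take a step as the reference profile. It also allows screening tails $K^\infty_\gamma(1-Ae^{-k/\lambda})$ with charge-dependent $A\le1$ bounded away from zero; take $A=1$ as the reference.

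**Theorem.** *Under (a)–(c), the limit $\Phi$ exists and is Lipschitz continuous. When $x$ and $x'$ both approach $x_c$, in any manner,*

$$
\Phi(x')-\Phi(x)=\Gamma\cdot(x'-x)+o(|x'-x|), \tag{7}
$$

*where $\Gamma$ is the absolutely convergent sum*

$$
\Gamma=\sum_{k,\gamma}\Big[\varepsilon^{(2)}_{k\gamma}\nabla K^{(2)}_{k\gamma}-\varepsilon^{(1)}_{k\gamma}\nabla K^{(1)}_{k\gamma}\Big]_{x=x_c}. \tag{8}
$$

*For Ising spins, (c) follows from (a) and (b).*

The proof encloses both surfaces between displaced copies of the reference surface. Diehl used such a comparison to bound the surface magnetization [13], and displacement of the boundary also underlies the scaling arguments of Ref. [8]. Our use of it is to make the sum over depths telescope.

*Finite boxes.* Take a box of cross-section $N\times N$ containing the layers $k\le M$. Let $\varepsilon^M_{k\gamma}$ be $N^{-2}$ times the sum of $\langle s_i\cdot s_j\rangle$ over its bonds of type $(k,\gamma)$, and zero if there are none. A tilde denotes the average over $M=1,\dots,N$.

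For fixed $k$, all but a vanishing fraction of the bonds in this average lie far from the sides and bottom of their box. Monotonicity therefore gives $\tilde\varepsilon_{k\gamma}\to\varepsilon_{k\gamma}$ as $N\to\infty$. Define

$$
\Phi_N=N^{-3}\sum_{M=1}^N\ln\big(Z^{(2)}_M/Z^{(1)}_M\big).
$$

Interpolating linearly between the two sets of couplings, with parameter $t$, gives

$$
\Phi_N=\int_0^1dt\sum_{k,\gamma}\big(K^{(2)}_{k\gamma}-K^{(1)}_{k\gamma}\big)\,\tilde\varepsilon_{k\gamma}(t).
$$

This converges by (a) and dominated convergence. The same formula shows that the limit is $\Phi$ for any sequence of boxes whose sides all grow. Averaging over $M$ is only a device for removing the effect of the far boundary.

*Deep layers.* Fix $\gamma$ and suppress it. Write $v_k^M$ for $\varepsilon_k^M$ in the reference system. The couplings $K^{(0)}_{k\pm D}$ in a box ending at $M$ describe a translate of the reference system ending at $M\pm D$. Hence (b) implies

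$$
v^{M-D}_{k-D}\le\varepsilon^{(1,2),M}_k\le v^{M+D}_{k+D}.
$$

Choose a depth $L\ge0$ and put $E_M=\sum_{k>L+D}v^M_k$. Summing over $k>L$ gives

$$
\sum_{k>L}\big|\varepsilon^{(2),M}_k-\varepsilon^{(1),M}_k\big|
\le E_{M+D}-E_{M-D}-\sum_{k=L-D+1}^{L+D}v^{M-D}_k .
$$

When we sum over $M$, the first two terms telescope. For $N\ge2D$ they leave at most $E_{N-D+1}+\dots+E_{N+D}$. Each of these $2D$ terms is at most $N\varepsilon^\infty$, because $0\le v^M_k\le\varepsilon^\infty$. Consequently

$$
\sum_{k>L}\big|\tilde\varepsilon^{(2)}_k-\tilde\varepsilon^{(1)}_k\big|
\le\sum_{k=L-D+1}^{L+D}\Big(\varepsilon^\infty-\frac1N\sum_{M=1}^Nv^{M-D}_k\Big). \tag{9}
$$

Summed over $\gamma$, the right side is at most $6D$. As $N\to\infty$ it tends to

$$
\delta_L(x)=\sum_\gamma\sum_{k=L-D+1}^{L+D}\big(\varepsilon^\infty_\gamma-\varepsilon^{(0)}_{k\gamma}\big). \tag{10}
$$

The total effect of the charge on all layers below $L$ is thus bounded by the energy deficit of only $2D$ layers, however large the correlation length.

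We need two properties of $\delta_L$:

$$
\lim_{L\to\infty}\delta_L(x_c)=0,\qquad \limsup_{x\to x_c}\delta_L(x)\le\delta_L(x_c). \tag{11}
$$

For the first, surround a bond at depth $k$ by a box of fixed size. Its couplings tend to the bulk values as $k\to\infty$. So $\liminf_k\varepsilon^{(0)}_{k\gamma}$ is at least the bulk energy calculated in that box, which approaches $\varepsilon^\infty_\gamma$ as the box grows. For the second, note that $\varepsilon^{(0)}_{k\gamma}$ is a supremum of continuous functions and hence lower semicontinuous, while $\varepsilon^\infty_\gamma$ is continuous at $x_c$ by (c).

*The derivative.* In finite volume we may differentiate:

$$
\nabla\Phi_N=\sum_{k,\gamma}\Big[\big(\tilde\varepsilon^{(2)}_{k\gamma}-\tilde\varepsilon^{(1)}_{k\gamma}\big)\nabla K^{(2)}_{k\gamma}
+\tilde\varepsilon^{(1)}_{k\gamma}\big(\nabla K^{(2)}_{k\gamma}-\nabla K^{(1)}_{k\gamma}\big)\Big].
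$$

The terms with $k\le L$ converge to a bounded function $\Gamma_L(x)$, which is continuous at $x_c$ by (c). For $k>L$, the first part is bounded using Eq. (9). The second part is bounded by

$$
\eta_L=\sum_{k>L,\gamma}\sup_U\big|\nabla K^{(2)}_{k\gamma}-\nabla K^{(1)}_{k\gamma}\big|,
$$

which tends to zero by (a). Fatou's lemma applied to Eq. (9) shows that the series (8) converges absolutely, with $|\Gamma-\Gamma_L(x_c)|\le\Lambda\delta_L(x_c)+\eta_L$.

Now integrate $\nabla\Phi_N$ along the segment from $x$ to $x'$ and let $N\to\infty$. Dominated convergence gives, for every $L$,

$$
\frac{|\Phi(x')-\Phi(x)-\Gamma\cdot(x'-x)|}{|x'-x|}
\le\sup_y\Big[|\Gamma_L(y)-\Gamma_L(x_c)|+\Lambda\delta_L(y)\Big]+\Lambda\delta_L(x_c)+2\eta_L , \tag{12}
$$

where $y$ runs over the segment. This proves the Lipschitz bound. Letting first $x,x'\to x_c$ and then $L\to\infty$, Eq. (11) gives Eq. (7).

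*Ising spins.* The spontaneous magnetization of a reflection-positive ferromagnetic Ising model in three dimensions vanishes at the critical point [14]. This includes anisotropic nearest-neighbour couplings. By (b) and Griffiths' inequality, the magnetization with plus boundary conditions then vanishes at every site of both half-spaces as well. The Gibbs state at $x_c$ is therefore unique in all three systems [15].

Each bond energy lies between its values in a finite box with free and with plus boundary conditions. Both bounds are continuous in $x$, and at $x_c$ they have the same infinite-volume limit. This proves (c) and completes the proof. ∎

It follows that $\overline W$ has neither a kink nor an infinite slope at fixed strain. The bulk chemical potential of the same model is a linear combination of the $\varepsilon_\gamma^\infty$, so its slope has the singularity of the specific heat. For XY order that singularity is believed to be a sharp finite cusp. The useful statement is then the bound (12), which involves bond energies but no specific heat.

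The conclusion passes to $W$ itself under the regularity implicit in an Ehrenfest relation. Suppose that $\partial W/\partial T$ is continuous in $\sigma$ and has one-sided limits at $T_c$, uniformly in $\sigma$. Its jump then integrates to zero over every interval of charges, so it vanishes at each charge.

The theorem cannot be extended to the second derivative. Let surface 2 be the ideal termination of the bulk, and let surface 1 have zero in-plane couplings in its first layer. Summing over that layer gives $Z^{(1)}_M=w^{N^2}Z^{(2)}_{M-1}$ for $M\ge2$. Here $w=\cosh K_3^\infty$ for Ising spins and $w=I_0(K_3^\infty)$ for XY spins. The sum defining $\Phi_N$ telescopes, and

$$
\overline W=\overline W_0-\frac{f+T\ln w}{\sigma_2-\sigma_1}, \tag{13}
$$

where $f$ is the bulk free energy per site. The specific heat appears in $d^2\overline W/dT^2$, one derivative later than in Eq. (1). This identity is a lattice counterpart of the relations in Refs. [5,8].

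Finally, the charges $q=(q_1,\dots,q_D)$ of the first layers may be allowed to adjust self-consistently. Up to a charge-independent term, $G$ is then the minimum of $H(x,q)=\mathcal E(x,q)-T\Phi(x,q)$ at fixed $\sum_k q_k=\sigma$. The smooth function $\mathcal E$ includes the Coulomb energy of the charged planes, and $\Phi$ is measured from the ideal termination.

Assume that $q$ ranges over a compact convex set, that (a)–(c) hold with $q$ included among the parameters, and that the minimizer is unique at $x_c$. Then minimizers satisfy $q(x)\to q(x_c)$, and

$$
H(x',q(x'))-H(x,q(x'))\le G(x')-G(x)\le H(x',q(x))-H(x,q(x)).
$$

By Eq. (7), both bounds have the same linear part. So $\overline W$ is again differentiable.

## IV. Fixed pressure

In a free crystal the in-plane strain $u(T)$ is set by the bulk, and the surface layers must follow it. As in Ref. [2], we consider a transition that remains continuous at fixed pressure. Since Eq. (7) holds for any approach to $x_c$, we can apply it along the isobar:

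$$
\overline W(T')-\overline W(T)=[W_T+o(1)]\,(T'-T)+[\varsigma+o(1)]\cdot[u(T')-u(T)]. \tag{14}
$$

The coefficients $W_T=\partial\overline W/\partial T$ and $\varsigma=\partial\overline W/\partial u$ are given by Eqs. (6) and (8). They are the same on both sides of the transition.

Any jump or divergence of the slope of $\overline W$ therefore comes from the thermal expansion $\alpha=du/dT$. Equation (14) does not require $\alpha$ to have a finite jump. When it has one, the ordinary Ehrenfest relation for $\alpha$ gives

$$
\Delta\!\left(\frac{d\overline W}{dT}\right)_{p}=\varsigma\cdot\Delta\alpha
=\frac{\Delta C_p}{T_c}\;\varsigma\cdot\frac{\partial T_c}{\partial\mathsf p}, \tag{15}
$$

where $\mathsf p$ is the in-plane compressive stress tensor. This is the result announced in Eq. (2).

It resolves the difficulty raised in the Introduction. The surface stress $\Pi=\partial G/\partial u$ obeys the known Maxwell relation $\partial\Pi/\partial\sigma=-\partial W/\partial u$ [16]. Distribute a charge $\delta\sigma$ equally over the two faces of a plate of thickness $d$. The resulting change in surface stress is balanced by a bulk stress $\delta\mathsf p=-\varsigma\,\delta\sigma/d$. Since the mean density changes by $\delta n=\delta\sigma/d$, we have

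$$
\frac{\delta T_c}{\delta n}=-\varsigma\cdot\frac{\partial T_c}{\partial\mathsf p}.
$$

An added electron thus does shift the bulk $T_c$, but through the lattice. Inserting this shift into Eq. (1), with $\mu^e$ replaced by $-W$, reproduces Eq. (15). The coefficient $\varsigma$ depends on the crystal face and can be determined independently [16].

## V. Example

We now solve a Landau theory in which the screening is fully self-consistent and no average over charge is needed. Add to Eq. (3), with $P=\psi^2$, the functional

$$
F_\psi=\frac{\kappa}{\ell}\,\psi(0)^2+\int_0^\infty\Big[\kappa\psi'^2+a\tau\psi^2+\frac b2\psi^4\Big]dz,
\qquad \tau=T-T_c+\frac{cu}{a}.
$$

Here $u$ is the areal strain, $g=-a\,\partial T_c/\partial n$, and $\ell$ is the extrapolation length, taken independent of $\sigma$. We assume the stability condition $b_1=b-g^2\chi>0$.

At $\sigma=0$, Eq. (4) turns the equation for the order parameter into

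$$
\kappa\psi''=\big[a\tau+b_1\psi^2+g^2\chi\,Y\psi^2\big]\psi,\qquad \psi'(0)=\psi(0)/\ell . \tag{16}
$$

We consider any solution $\psi\ge0$ that approaches the uniform bulk state, with $\psi',\nu,Q\to0$. In that state $\psi_\infty^2=a|\tau|/b$ for $\tau<0$, and $\psi_\infty=0$ otherwise.

Take first $0<\ell<\infty$. A positive maximum of $\psi$ cannot lie at $z=0$. At an interior maximum the bracket in Eq. (16) is non-positive, while $Y\psi^2\ge0$. Hence $\psi\equiv0$ for $\tau\ge0$, and $\psi^2\le a|\tau|/b_1$ for $\tau<0$.

For $\tau<0$ the equations have the first integral

$$
\kappa\psi'^2+\frac{\nu^2}{2\chi}-2\pi e^2Q^2=\frac b2\big(\psi_\infty^2-\psi^2\big)^2 . \tag{17}
$$

Indeed, the derivative of the difference of the two sides is $\nu(\mu'+4\pi e^2Q)=0$, and both sides vanish at infinity.

At $z=0$ we have $Q=0$, and the right side of Eq. (17) is $O(\tau^2)$. Therefore $\psi(0)=O(\tau)$. The bound on $\psi$ also gives $|\psi''|\le m^2\psi$ with $m^2=O(\tau)$. Integrating twice and iterating, we get

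$$
\big|\psi(z)-\psi(0)(1+z/\ell)\big|\le\psi(0)\Big[\cosh mz-1+\frac{\sinh mz-mz}{m\ell}\Big].
$$

Once $2m\lambda<1$, we may integrate against $\rho$:

$$
\int_0^\infty\rho\psi^2dz=\psi(0)^2\Big(1+\frac{2\lambda}\ell+\frac{2\lambda^2}{\ell^2}\Big)[1+O(\tau)].
$$

Equation (4) now gives $\nu(0)=O(\tau^2)$. Returning to Eq. (17), we find $\psi(0)^2=\psi_\infty^2\,(\ell^2/2\xi^2)[1+O(\tau)]$, where $\xi^2=\kappa/(a|\tau|)$. By Eq. (5),

$$
W-W_0=-\delta\mu^e\;\frac{\ell^2+2\ell\lambda+2\lambda^2}{2\xi^2}\,[1+O(\tau)]. \tag{18}
$$

The dipole cancels the entire linear term of $\delta\mu^e=g\psi_\infty^2$. What remains is quadratic in $\tau$, and its amplitude depends on the surface.

To pass to fixed pressure, add the bulk elastic energy $Bu^2/2$, with $u$ measured from its normal-state value. Assume $\tilde b=b-c^2/B>0$. Below $T_c$, minimization gives $u=ac(T-T_c)/(B\tilde b)$. Since $W=W_0(T,u)+O(\tau^2)$,

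$$
\Delta\!\left(\frac{dW}{dT}\right)_p=\frac{ac}{B\tilde b}\,\frac{\partial W_0}{\partial u}.
$$

This agrees with Eq. (15), because $\Delta C_p/T_c=a^2/\tilde b$ and $\partial T_c/\partial\mathsf p=c/(aB)$.

Next we locate the result of Ref. [2], again at fixed strain. For $1/\ell=0$, the uniform state solves Eq. (16) and $W-W_0=-\delta\mu^e$ exactly. The crossover to this case is explicit in the limit $\lambda=0$, where $\nu$ drops out of Eq. (17). That equation then gives the known surface order parameter [17], and

$$
W-W_0=-\delta\mu^e\big(\sqrt{1+\zeta^2}-\zeta\big)^2,\qquad \zeta=\frac{\xi}{\sqrt2\,\ell}. \tag{19}
$$

The earlier result is recovered for $\xi\ll\ell$. It fails for $|\tau|\lesssim\kappa/(a\ell^2)$. This interval can be unobservably narrow in a conventional superconductor, where $\ell$ is very large [7]. It is wide when $\ell$ and the zero-temperature coherence length are comparable. An apparent kink at finite resolution, as in Refs. [3,4], is thus compatible with our results.

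For $\ell<0$ and $\lambda=0$, the surface orders first, at $\tau_s=\kappa/(a\ell^2)$. For $0<\tau<\tau_s$ the first integral reads $\kappa\psi'^2=a\tau\psi^2+b\psi^4/2$, so that $\psi(0)^2=2a(\tau_s-\tau)/b$. For $\tau<0$, Eq. (19) with $\zeta<0$ continues this expression up to terms of order $\tau^2$. The work function then has a kink at the surface transition, twice as large as that of Ref. [2], and none at the bulk $T_c$.

## VI. Conclusions

The kink in the bulk chemical potential and the kink in the work function are different effects. For surfaces satisfying conditions (a)–(c), the work needed to remove any finite surface charge is differentiable at the critical point at fixed strain, with all fluctuations of the order parameter included. Equation (13) shows that this order of smoothness is optimal. At fixed pressure the kink is given by Eq. (15).

In the Landau example at fixed strain, the equality of the two kinks proposed in Ref. [2] holds strictly only at the borderline $1/\ell=0$. It remains a good approximation while $\xi\ll|\ell|$. Our treatment of enhanced surfaces, and of screening feedback at all depths, is confined to that example. We have not proved the corresponding statements with critical fluctuations.

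The results suggest a test on a material with a short coherence length. Close to $T_c$, the kink should vary between crystal faces as $\varsigma\cdot\Delta\alpha$ does. It should disappear in a thick film whose in-plane lattice constants are fixed by a substrate.
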